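\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\td}{\operatorname{td}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}

\title[Algebraic cellular automata over countable fields]
{A reversibility theorem for algebraic cellular automata over countable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an arbitrary group and let $A$ be a variety over an arbitrary
algebraically closed field $K$. We prove that every bijective algebraic
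cellular automaton on $A(K)^G$, and more generally every injective one with
dense image, has an inverse which is again a cellular automaton. If $G$ is
sofic, injectivity alone suffices. This removes the hypothesis that $K$ is
uncountable, in all characteristics, from the reversibility theorem of
Ceccherini-Silberstein, Coornaert and Phung and from Gromov's
Ax--Grothendieck theorem for cellular automata.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be a group and let $B$ be a set, called the alphabet. A map
$\tau:B^G\to B^G$ is a \emph{cellular automaton} if there are a finite set
$M\subseteq G$ and a \emph{local rule} $\mu:B^M\to B$ with
$\tau(x)_g=\mu((x_{gm})_{m\in M})$ for all $x$ and $g$. It is
\emph{reversible} if it is bijective and its inverse is a cellular automaton;
see \cite[Ch.~1]{CCbook}.

When $B$ is \emph{finite}, every bijective cellular automaton is reversible,
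by compactness. The group $G$ is called \emph{surjunctive} if, for finite
$B$, every injective cellular automaton is surjective. Gromov \cite{Gromov}
and Weiss \cite{Weiss} proved that sofic groups are surjunctive. When $B$ is
infinite, both statements fail. Injective maps $B\to B$ need not be onto, and
Yang \cite{Yang} showed that bijective nonreversible automata exist unless
$G$ is locally finite.

Now let $K$ be an algebraically closed field. A \emph{variety} is a nonempty
reduced separated $K$-scheme of finite type. It may be disconnected, and its
components may have different dimensions. If $A$ is a variety, a cellular
automaton on $A(K)^G$ is called \emph{algebraic} if its local rule is a
morphism $A^M\to A$. For finite $G$, such an automaton is an endomorphism of
a variety, and the \emph{Ax--Grothendieck theorem} \cite{Ax},
\cite[10.4.11]{EGA} says that it is surjective if it is injective.
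Gromov \cite{Gromov} began the study of infinite $G$. Two basic results of
the resulting theory are the following.

\begin{theorem}[Reversibility over uncountable fields]\label{thm:CCP}
If $K$ is uncountable and $G$ is any group, then every bijective algebraic
cellular automaton on $A(K)^G$ is reversible.
\end{theorem}

Ceccherini-Silberstein and Coornaert \cite[Theorem~1.3]{CC} proved this for
affine $A$, and with Phung \cite[Theorem~1.3]{CCP} they proved it in general.

\begin{theorem}[Surjunctivity over uncountable fields]\label{thm:Gromov}
If $K$ is uncountable and $G$ is surjunctive, then every injective algebraic
cellular automaton on $A(K)^G$ is reversible.
\end{theorem}

Surjectivity for sofic groups is due to Gromov \cite[\S7]{Gromov}. The form
stated here is due to Phung \cite[Theorem~B]{PhungLEF}.

Both theorems rest on the fact that, over an uncountable algebraically closed
field, a decreasing sequence of nonempty constructible sets has a common
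point. This fact implies that algebraic cellular automata have closed image
in the product of the discrete topologies. Over a countable field, the fact
and this consequence are both false; see Example~\ref{ex:not-closed}. For
such fields, injective automata were known to be surjective under extra
hypotheses: for complete $A$ and locally residually finite $G$
\cite[Theorem~1.2]{CCP}, for local rules that are homomorphisms of algebraic
groups and sofic $G$ \cite{PhungSofic}, and for automata with an algebraic
left inverse and surjunctive $G$ \cite{PhungKaplansky}. The general case was
left open in \cite{CC,CCP}, even for $G=\mathbb Z$ and
$K=\overline{\mathbb Q}$ or $K=\overline{\mathbb F}_p$.

We show that Theorem~\ref{thm:CCP} needs no hypothesis on the size of $K$.

\begin{theorem}[Reversibility theorem]\label{thm:main}
Let $G$ be any group, let $K$ be any algebraically closed field, and let $A$
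be a variety over $K$. Let $\tau$ be an injective algebraic cellular
automaton on $A(K)^G$ with dense image, for instance a bijective one. Then
$\tau$ is reversible. If $K$ has characteristic zero and $A$ is normal, then
$\tau^{-1}$ is algebraic.
\end{theorem}

In characteristic zero, the inverse of a reversible algebraic automaton was
known to be algebraic for groups locally embeddable into finite groups,
without assuming normality; see \cite[Theorem~1.4]{CCP} and \cite{PhungLEF}.
From Theorem~\ref{thm:main} we obtain Gromov's theorem over all algebraically
closed fields.

\begin{theorem}[Surjunctivity theorem]\label{thm:surj}
Let $A$ be a variety over an algebraically closed field $K$. If $G$ is sofic,
then every injective algebraic cellular automaton on $A(K)^G$ is surjective
and reversible. The same holds for every surjunctive group $G$ if
$K=\overline{\mathbb F}_p$ or if $K$ has infinite transcendence degree over
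its prime field.
\end{theorem}

Since finite sets are varieties, surjunctivity of $G$ is necessary here. A
nonsurjunctive group has been announced in \cite{OpenAI}. We do not decide
whether surjunctivity of $G$ suffices over the remaining fields.

Our starting point is the method by which Lundstr\"om \cite{Lundstrom}
constructs completely normal bases of infinite Galois extensions. He finds a
point of an inverse limit, over any infinite field, by choosing its
coordinates successively. Each choice is made inside a fibre, subject to
Zariski-open conditions which guarantee that it lifts further
\cite[Lemma~7, Proposition~9, Theorem~22]{Lundstrom}. His transition maps are
affine-linear and ours are not, so we use his method rather than his
statements. We apply it to pairs of configurations with the same image. In
place of his finite liftability, we maintain the existence of an extension,
over a larger field, that is generic outside a finite set.

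Section~\ref{sec:preliminaries} fixes notation and proves two lemmas on
choosing $K$-points. Section~\ref{sec:finite} gives two surjectivity criteria
for finite alphabets. In Section~\ref{sec:generic}, we carry out the
recursion just described and prove, in Theorem~\ref{thm:specialization}, that
injectivity on $K$-points implies injectivity on almost generic
configurations. Section~\ref{sec:dense} extends injectivity to all
configurations over the larger field when the image is dense. It ends with
the proofs of Theorems~\ref{thm:main} and~\ref{thm:surj}.

\section{Preliminaries}\label{sec:preliminaries}

From now on, $K$ is algebraically closed and $e$ is the identity of $G$. The
phrase ``almost all'' means ``all but finitely many''.

\subsection{Cellular automata}

Elements of $B^G$ are called \emph{configurations}, and $x_S$ is the
restriction of $x$ to $S\subseteq G$. The group acts by
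$(g^{-1}x)_h=x_{gh}$. A \emph{pattern} is an element $v\in B^F$ with $F$
finite, and its \emph{cylinder} is $[v]=\{x\mid x_F=v\}$.

We always take $e\in M$. For finite $E\subseteq G$, an automaton $\tau$
induces a map $\tau_E:B^{EM}\to B^E$, and $\tau$ has dense image precisely
when every $\tau_E$ is surjective. If $\tau$ is algebraic, then $\tau_E$ is a
morphism $A^{EM}\to A^E$.

The automaton $\tau$ is a product, over the left cosets of the subgroup
generated by $M$, of copies of the automaton with the same local rule on that
subgroup. Soficity and surjunctivity pass to subgroups \cite{CCbook}. We may
and do therefore assume that $G$ is countable.

\subsection{Generic points}

Fix an algebraically closed field $\Omega\supseteq K$ with $|\Omega|>|K|$. An
intermediate field $L$ is \emph{small} if $|L|=|K|$. A \emph{tuple} is a
finite or countable family $a$ of $\Omega$-points of varieties. We write
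$L(a)$ for the field generated by its coordinates, $\td(a/L)$ for the
transcendence degree of $L(a)/L$, and $\td(a)=\td(a/K)$. Tuples $a$ and $b$
are \emph{free} if $\td(a',b')=\td(a')+\td(b')$ for all finite subtuples $a'$
of $a$ and $b'$ of $b$. For finite $a$, this means that $\td(a/K(b))=\td(a)$.
The \emph{locus} of a point over $L$ is the smallest closed $L$-subvariety
containing it.

We use two standard facts; see \cite[Chs.~3 and~4]{Marker}.
\begin{enumerate}
\item[\rm(H)] Tuples satisfying the same constructible conditions over a
small field $L$ are conjugate under $\Aut(\Omega/L)$. In particular, an
element fixed by this group is algebraic over $L$.
\item[\rm(C)] A family of constructible conditions over $K$ in countably many
unknowns has a solution over $\Omega$ if each finite subfamily has one.
\end{enumerate}

\begin{lemma}\label{lem:fibre}
Let $\pi:Z\to T$ and $\rho_i:Z\to W_i$, $i=1,2$, be morphisms of varieties,
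let $z\in Z(\Omega)$, and let $L$ be a small algebraically closed field.
Suppose that $\td(\pi(z)/L(\rho_i(z)))=\td(\pi(z))$ for $i=1,2$. Then there
are $z^*\in Z(\Omega)$ and $\alpha_1,\alpha_2\in\Aut(\Omega/L)$ such that
$\pi(z^*)\in T(K)$ and $\rho_i(z^*)=\alpha_i(\rho_i(z))$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $Z_0$, $T_0$ and $V_i$ be the loci over $L$ of $z$, $\pi(z)$ and
$\rho_i(z)$. They are irreducible. By the hypothesis and a comparison of
dimensions, $T_0$ is the base change of the locus of $\pi(z)$ over $K$, and
both maps $(\pi,\rho_i):Z_0\to T_0\times V_i$ are dominant. By generic
flatness, both are flat on some nonempty open set $U\subseteq Z_0$. Then
$\pi(U)$ is nonempty and open in $T_0$. The $K$-points are dense in $T_0$, so
$\pi(U)$ contains a $K$-point $t$. The fibre $U_t$ is nonempty and flat over
both $V_1$ and $V_2$. Let $z^*$ be an $\Omega$-point lying over a generic
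point of the $L$-scheme $U_t$. By flatness, $\rho_i(z^*)$ lies over the
generic point of $V_i$. Now (H) provides $\alpha_i$.
\end{proof}

\subsection{Zariski-open conditions}

\begin{lemma}\label{lem:open}
Let $V_1,V_2,\ldots$ be a finite or infinite sequence of irreducible
varieties. Let $(I_\lambda)$ be a family of finite sets of indices such that
each index lies in $I_\lambda$ for only finitely many $\lambda$. Let
$O_\lambda\subseteq\prod_{i\in I_\lambda}V_i$ be nonempty and open. Then some
$a\in\prod_iV_i(K)$ satisfies $a_{I_\lambda}\in O_\lambda$ for all $\lambda$.
\end{lemma}

\begin{proof}
We choose $a_1,a_2,\ldots$ so that, at each stage, every $O_\lambda$ has a
$K$-point agreeing with the coordinates chosen so far. Suppose that
$a_1,\ldots,a_{n-1}$ are chosen. If $n\in I_\lambda$, the values of $a_n$
admissible for $\lambda$ form the projection of a nonempty open subset of a
product of varieties. They thus form a nonempty open subset of $V_n$.
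Finitely many such subsets of the irreducible variety $V_n$ have a common
$K$-point.
\end{proof}

\begin{example}\label{ex:not-closed}
For countable $K$, one index cannot be allowed to occur in infinitely many
conditions, and for this reason images need not be closed. The mechanism is
that of \cite{Waterhouse} and \cite[Remark~10]{Lundstrom}. Take
$G=\mathbb Z$, $A=\mathbb A^3$ and
$\tau(t,c,u)_n=(t_{n+1}-t_n,\;c_n,\;(t_n-c_n)u_n)$. Let $(c_n)$ enumerate $K$
and put $y_n=(0,c_n,1)$. Every finite part of $y$ is attained, by taking $t$
constant and different from finitely many $c_n$. A preimage of $y$ would have
$t$ constant and different from all $c_n$, which is impossible.
\end{example}

\section{Automata with finite alphabets}\label{sec:finite}

The group $G$ is \emph{sofic} if, for every finite $W\subseteq G$ and
$\gamma>0$, there are a nonempty finite set $V$ and permutations
$v\mapsto v\cdot g$ of $V$, $g\in G$, such that at least $(1-\gamma)|V|$
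points are good. Here $v$ is \emph{good} if $(v\cdot g)\cdot h=v\cdot gh$ for
all $g,h\in W$ and $g\mapsto v\cdot g$ is injective on $W$.

The first criterion is a quantitative form of the counting argument of
Weiss \cite{Weiss}. We write $H$ for Shannon entropy and
$h(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)$.

\begin{proposition}\label{prop:entropy}
Let $G$ be sofic, let $B$ be finite and nonempty, and let $\theta$ be a
cellular automaton on $B^G$. Let $E,N\subseteq G$ be finite with $e\in N$,
and let $\eta:B^N\to B$. Let $\varepsilon$ be the probability that
$\eta(\theta(x)_N)\ne x_e$ when the $x_g$ are independent and uniform. If
$\theta_E$ is not surjective, then
$|B|^{-|E|}\le|E|\,(h(\varepsilon)+\varepsilon\log|B|)$.
\end{proposition}

\begin{proof}
Let $\mu:B^M\to B$ be the local rule and put
$\beta=h(\varepsilon)+\varepsilon\log|B|$. Choose $V$ for $W=EM\cup NM$ and
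$\gamma>0$. Let $(X_v)_{v\in V}$ be independent and uniform in $B$, and put
$Y_v=\mu((X_{v\cdot m})_{m\in M})$. If $v$ is good, then $v\cdot e=v$, and
$(X_v,(Y_{v\cdot g})_{g\in E\cup N})$ has the same law as
$(x_e,\theta(x)_{E\cup N})$. Fano's inequality \cite[\S2.10]{CoverThomas}
gives $H(X_v\mid Y)\le\beta$ for good $v$. Hence
\[
H(Y)=H(X)-H(X\mid Y)\ge|V|\bigl((1-\gamma)\log|B|-\beta\bigr).
\]
Consider the sets $v\cdot E$ for good $v$, together with the singletons
$\{v\cdot g\}$ for the other $v$ and $g\in E$. This family covers each point
of $V$ exactly $|E|$ times. By Shearer's inequality \cite{Shearer},
$|E|H(Y)$ is at most the sum of the entropies of the restrictions of $Y$ to
its members. For good $v$, we have
$H(Y_{v\cdot E})\le\log(|B|^{|E|}-1)\le|E|\log|B|-|B|^{-|E|}$. Thus
\[
|E|H(Y)\le|V|\bigl((1+\gamma)|E|\log|B|-|B|^{-|E|}\bigr).
\]
Compare the two estimates and let $\gamma\to0$.
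\end{proof}

The second criterion holds for every group. We need it for varieties whose
components have different dimensions. Its proof uses mean values of conserved
quantities and the transport of Gibbs measures by automata. Both are familiar
for $G=\mathbb Z^n$; see \cite{HattoriTakesue,KariTaati}.

\begin{proposition}\label{prop:conservative}
Let $C$ be a finite set, let $w:C\to\{0,1,2,\ldots\}$, and suppose that
$C_0=w^{-1}(0)$ is nonempty. Define the weight $w(c)$ of a pattern or
configuration to be the sum of the weights of its entries. Let $\sigma$ be an
injective cellular automaton on $C^G$ such that $\sigma(C_0^G)=C_0^G$ and
$w(\sigma(c))=w(c)$ whenever $w(c)<\infty$. Then $\sigma$ is surjective.
\end{proposition}

\begin{proof}
Fix $o\in C_0$. The \emph{completion} of a pattern is obtained by putting $o$
at all remaining sites. Put $X=\sigma(C^G)$ and suppose that $X\ne C^G$.
Since $X$ is closed, it omits a configuration of finite weight. Let $r\ge1$
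be the least such weight.

For $0<t<1$, let $P$ be the product probability measure on $C^G$ whose
marginal is proportional to $a\mapsto t^{w(a)}$, and let $Q$ be its image
under $\sigma$. All estimates refer to $t\to0$. For every pattern $v$, we
have $P[v]\asymp t^{w(v)}$. If $[v']\subseteq\sigma^{-1}[v]$, then applying
$\sigma$ to the completion of $v'$ shows that $w(v')\ge w(v)$. Hence
\begin{equation}\label{eq:upper}
Q[v]=O(t^{w(v)}).
\end{equation}

We first show that $P$ and $Q$ have the same mean weight at $e$. The function
$f(c)=w(\sigma(c)_e)-w(c_e)$ depends on finitely many sites and vanishes at
the constant configuration $o$. It is therefore a finite sum
$\sum_v\lambda_v1_{[v]}$ over nonempty patterns $v$ having no entry $o$. If
$c$ is a completion, then $\sum_gf(g^{-1}c)=w(\sigma(c))-w(c)=0$. Suppose
that the $\lambda_v$ have nonzero sum over some translation class of
patterns. Choose such a class with the fewest sites, and let $c$ be the
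completion of one of its members. Then $\sum_gf(g^{-1}c)$ is a positive
multiple of that nonzero sum, a contradiction. So all class sums vanish.
Since $P$ is translation invariant, $\int f\,dP=0$, as claimed.

Next we find the conditional laws of $Q$. By compactness, there is a cellular
automaton $\rho$ with $\rho\sigma=\id$, and then
$X=\{x\mid\sigma\rho(x)=x\}$. Let $x^a$ denote $x$ with its entry at $e$
replaced by $a$. It follows that there is a finite set $W\not\ni e$ such
that, for $x\in X$, the set $\{a\mid x^a\in X\}$ depends only on $u=x_W$.
Call this set $D(u)$, and put $[u,a]=\{x\in[u]\mid x_e=a\}$. For
$a,b\in D(u)$, the map $c\mapsto\rho(\sigma(c)^b)$ is a bijection from
$\sigma^{-1}[u,a]$ to $\sigma^{-1}[u,b]$. It changes only entries in a fixed
finite set $T$. It changes the weight on $T$ by $w(b)-w(a)$, as one sees by
replacing both configurations by $o$ outside a large finite set and using
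conservation of weight. Conditioning on the entries outside $T$ gives
$Q[u,b]=t^{w(b)-w(a)}Q[u,a]$.

For nonempty $D\subseteq C$, put
$m(D)=\sum_{a\in D}w(a)t^{w(a)}/\sum_{a\in D}t^{w(a)}$. The equality of mean
weights now reads
\begin{equation}\label{eq:mean}
\sum_uQ[u]\,\bigl(m(C)-m(D(u))\bigr)=0,
\end{equation}
where $u$ runs over the patterns on $W$ that occur in $X$. We have
$m(C)=O(t)$ and $Q[u]\,m(D(u))=\sum_aw(a)Q[u,a]$. By \eqref{eq:upper}, the
terms with $w(u)\ge r$ are therefore $O(t^{r+1})$. If $w(u)<r$, then
$C_0\subseteq D(u)$ by minimality of $r$. In that case $m(D(u))=O(t)$, and
\begin{equation}\label{eq:difference}
m(C)-m(D(u))=
\frac{\sum_{a\notin D(u)}\bigl(w(a)-m(D(u))\bigr)t^{w(a)}}
{\sum_{a\in C}t^{w(a)}},
\end{equation}
where every summand is positive for small $t$.

Finally, take $z\notin X$ of weight $r$. After a translation, $a=z_e$ has
positive weight. Then $z^o\in X$, and $u=z_W$ satisfies $w(u)<r$ and
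$a\notin D(u)$. The configuration $z^o$ agrees at almost all sites with an
element of $\sigma(C_0^G)$. So $\rho(z^o)$ has finite weight, which must be
$r-w(a)$. Since $\sigma^{-1}[u]$ contains a cylinder around $\rho(z^o)$, the
number $Q[u]$ is at least a positive constant times $t^{r-w(a)}$. By
\eqref{eq:difference}, the term of \eqref{eq:mean} indexed by $u$ is at least
a positive constant times $t^r$. Thus the left side of \eqref{eq:mean} is
positive for small $t$, a contradiction.
\end{proof}

\section{Almost generic configurations}\label{sec:generic}

In this section and the next, $A$ is a variety of dimension $d$ and $\tau$ is
an injective algebraic cellular automaton on $A(K)^G$. Its local rule also
defines a map on $A(\Omega)^G$. We denote this map by $\tau$ as well. It
commutes with $\Aut(\Omega/K)$.

Let $x\in A(\Omega)^G$ and $S\subseteq G$. We call $x_S$ \emph{generic} if,
for every finite $F\subseteq S$, the point $x_F$ lies in no nowhere dense
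closed subset of the $K$-variety $A^F$. Equivalently, each $x_g$, $g\in S$,
lies over the generic point of an irreducible component of $A$, and
$\td(x_F)=\sum_{g\in F}\td(x_g)$ for all such $F$. We call $x$ \emph{almost
generic} if $x_S$ is generic for some cofinite $S$.

The next lemma is an instance of the finite weight property of stability
theory.

\begin{lemma}\label{lem:weight}
Let $x$ be almost generic and let $a$ be a finite tuple. For every
sufficiently large finite $F\subseteq G$, the tuple $x_{G\setminus F}$ is
generic and free from $(a,x_F)$.
\end{lemma}

\begin{proof}
Let $x_S$ be generic with $S$ cofinite, and put $b=(a,x_{G\setminus S})$. For
all sufficiently large finite $T\subseteq S$, the integer $\td(b/K(x_T))$
takes its least value. For such $T$ and finite $T'\subseteq S\setminus T$, we
get
\[
\td(b,x_T,x_{T'})=\td(b/K(x_T))+\td(x_T)+\td(x_{T'})=\td(b,x_T)+\td(x_{T'}).
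\]
Thus $F=(G\setminus S)\cup T$ has the required property.
\end{proof}

A \emph{collision} is a pair $(x,x')$ of almost generic configurations with
$\tau(x)=\tau(x')$ and $x_e\ne x'_e$. It is \emph{rational} on a set $J$ if
$x_g,x'_g\in A(K)$ for all $g\in J$. The following lifting step does not use
injectivity.

\begin{lemma}\label{lem:lift}
Let $J\subseteq J'$ be finite subsets of $G$, and let $(x,x')$ be a collision
that is rational on $J$. Then there is a collision that agrees with $(x,x')$
on $J$ and is rational on $J'$.
\end{lemma}

\begin{proof}
Put $a=(x_{J'},x'_{J'})$ and $y=\tau(x)=\tau(x')$. By
Lemma~\ref{lem:weight}, there is a finite $F\supseteq J'\cup\{e\}$ such that,
for $S=G\setminus F$, each of $x_S$ and $x'_S$ is generic and free from $a$.
Put $E=FM^{-1}$ and $D=EM\setminus F$. Then $F\subseteq E\subseteq EM$, and
$gM\subseteq S$ for $g\notin E$. Let $L$ be the algebraic closure of
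$K(y_{G\setminus E})$ in $\Omega$. The fields $L(x_D)$ and $L(x'_D)$ lie in
the algebraic closures of $K(x_S)$ and $K(x'_S)$, respectively. Hence
\[
\td(a/L(x_D))=\td(a/L(x'_D))=\td(a).
\]

Let $Z\subseteq A^{EM}\times A^{EM}$ consist of the pairs $(u,u')$ with
\[
\tau_E(u)=\tau_E(u'),\qquad u_e\ne u'_e,\qquad u_J=x_J,\qquad u'_J=x'_J.
\]
This is a locally closed subvariety defined over $K$, and it contains
$z=(x_{EM},x'_{EM})$. Apply Lemma~\ref{lem:fibre} with
$\pi(u,u')=(u_{J'},u'_{J'})$, $\rho_1(u,u')=u_D$ and $\rho_2(u,u')=u'_D$. We
obtain $(u,u')\in Z(\Omega)$, rational on $J'$, and
$\alpha_1,\alpha_2\in\Aut(\Omega/L)$ with $u_D=\alpha_1(x_D)$ and
$u'_D=\alpha_2(x'_D)$.

Let $\hat x$ equal $u$ on $F$ and $\alpha_1(x)$ on $S$. Let $\hat x'$ equal
$u'$ on $F$ and $\alpha_2(x')$ on $S$. Both are generic on $S$. Their
restrictions to $EM$ are $u$ and $u'$, so their images agree on $E$. For
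$g\notin E$, we have
$\tau(\hat x)_g=\alpha_1(y_g)=y_g=\alpha_2(y_g)=\tau(\hat x')_g$. Thus
$(\hat x,\hat x')$ is the required collision.
\end{proof}

\begin{theorem}\label{thm:specialization}
The map $\tau$ is injective on the set of almost generic configurations.
Moreover, $K(x)$ is algebraic over $K(\tau(x))$ for every almost generic $x$.
\end{theorem}

\begin{proof}
If the first assertion fails, then a translation produces a collision. Let
$\varnothing=J_0\subseteq J_1\subseteq\cdots$ be finite sets with union $G$.
By Lemma~\ref{lem:lift}, there is a sequence of collisions whose $n$th term
is rational on $J_n$ and agrees there with the next term. The entries at each
site are eventually constant, and their limits define $a,a'\in A(K)^G$. The
conditions $a_e\ne a'_e$ and $\tau(a)_g=\tau(a')_g$ each involve finitely
many sites, so they all hold. This contradicts injectivity on $A(K)^G$.

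If $\alpha\in\Aut(\Omega/K(\tau(x)))$, then $\alpha(x)$ is almost generic and
has the same image as $x$. Hence $\alpha(x)=x$, and (H) gives the second
assertion.
\end{proof}

For an integer $s\ge0$, call a closed subset $Z\subseteq A^F$
\emph{$s$-thin} if $\dim(Z\cap X)<\dim X-s$ for every irreducible component
$X$ of $A^F$, where $\dim\varnothing=-\infty$. Thus $0$-thin means nowhere
dense. Finite unions of $s$-thin sets are $s$-thin, as are their preimages
under coordinate projections.

\begin{proposition}\label{prop:decoding}
For every $s\ge0$, there are a finite set $N\ni e$ and an $s$-thin set
$Z\subseteq A^{NM}$ such that $\tau_N(u)=\tau_N(u')$ implies $u_e=u'_e$ for
all points $u,u'$ outside $Z$.
\end{proposition}

\begin{proof}
Suppose not. Consider the following conditions on $(x,x')$: we have
$\tau(x)=\tau(x')$ and $x_e\ne x'_e$, and for every finite $F$ neither $x_F$
nor $x'_F$ lies in any $s$-thin subset of $A^F$. Finitely many of these can
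be satisfied, by taking $N$ large and letting $Z$ be the union of the
preimages of the thin sets involved. By (C), all of them hold for some
$x,x'\in A(\Omega)^G$.

If $x$ were not almost generic, we could choose disjoint finite sets
$F_0,\ldots,F_s$ such that each $x_{F_i}$ lies in a nowhere dense closed set
$Z_i$. But $Z_0\times\cdots\times Z_s$ is $s$-thin. So $x$ is almost generic,
and likewise $x'$. This contradicts Theorem~\ref{thm:specialization}.
\end{proof}

\section{Automata with dense image}\label{sec:dense}

Until the proof of Theorem~\ref{thm:main} is complete, we also assume that
every $\tau_E$ is surjective. Let $C$ be the finite set of irreducible
components of $A$. For $c\in C^G$ and finite $F$, put
$A_{c,F}=\prod_{g\in F}c_g$. These products are the irreducible components of
$A^F$. The \emph{type} of a generic configuration $x$ is the unique
$c\in C^G$ with $x_g\in c_g(\Omega)$ for all $g$. Every $c$ occurs as a type,
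and generic configurations of the same type are conjugate over $K$ by (H).

\begin{lemma}\label{lem:sigma}
There is an injective cellular automaton $\sigma$ on $C^G$ such that a
generic configuration of type $c$ has a generic image of type $c'$ if and
only if $c=\sigma(c')$.
\end{lemma}

\begin{proof}
For finite $E$, let $\Gamma_E$ be the set of pairs $(c,c')$ such that
$\tau_E(A_{c,EM})$ is a dense subset of $A_{c',E}$. These sets are closed in
$C^G\times C^G$ and decrease as $E$ grows. Their intersection $\Gamma$
consists of the pairs for which a generic configuration of type $c$ has a
generic image of type $c'$.

Fix $c'$. Since $\tau_E$ is surjective, some component of $A^{EM}$ dominates
the component $A_{c',E}$. By compactness, $(c,c')\in\Gamma$ for some $c$.
Suppose that $(c_1,c'),(c_2,c')\in\Gamma$, and let $x_i$ be generic of type
$c_i$. After conjugating $x_2$, we have $\tau(x_1)=\tau(x_2)$.
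Theorem~\ref{thm:specialization} gives $x_1=x_2$, so $c_1=c_2$. Thus $\Gamma$
defines an equivariant map $\sigma:c'\mapsto c$. Its graph is closed, so it
is continuous. It is therefore a cellular automaton, by the Curtis--Hedlund
theorem \cite[Theorem~1.8.1]{CCbook}. It is injective because $c$ determines
$c'$.
\end{proof}

Define the \emph{deficiency} of $x\in A(\Omega)^G$ by
\[
\delta(x)=\sup_{F\text{ finite}}\bigl(d|F|-\td(x_F)\bigr).
\]
The expression in parentheses is nonnegative and nondecreasing in $F$. If the
supremum is attained at $F$, then $\td(x_T)=d|T|$ for every finite $T$
disjoint from $F$. Hence a configuration of finite deficiency is almost
generic, with almost all entries in components of dimension $d$.

Give $a\in C$ the weight $w(a)=d-\dim a$, and put $C_0=w^{-1}(0)$. A generic
configuration of type $c$ has deficiency $w(c)$.

\begin{proposition}\label{prop:deficiency}
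If $\delta(x)<\infty$, then $\delta(\tau(x))=\delta(x)$. Moreover, $\sigma$
is bijective.
\end{proposition}

\begin{proof}
Let $c'\in C_0^G$ and $c=\sigma(c')$. Let $x'$ be almost generic, with
$x'_g\in c_g(\Omega)$ for almost all $g$. By Lemma~\ref{lem:weight}, there is
a finite $F$ such that, for $S=G\setminus F$, the tuple $x'_S$ is generic,
has its entries in the $c_g$, and is free from $x'_F$. Extend $x'_S$ to a
generic configuration $x$ of type $c$. Then $y=\tau(x)$ is generic of type
$c'$, and $y'=\tau(x')$ agrees with $y$ outside $FM^{-1}$. By
Lemma~\ref{lem:weight} again, there is a finite $E\supseteq FM^{-1}$ such
that $y_{G\setminus E}$ is free from $y'_E$.

Put $L=K(y_{G\setminus E})\subseteq K(x_S)$. By
Theorem~\ref{thm:specialization},
\[
\td(y'_E)=\td(y'/L)=\td(x'/L)=\td(x_S/L)+\td(x'_F).
\]
In the same way, $d|E|=\td(y_E)=\td(x_S/L)+\td(x_F)$. All terms are finite,
and subtraction gives
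\begin{equation}\label{eq:index}
\td(x_F)-\td(x'_F)=d|E|-\td(y'_E)=\delta(y')\ge0.
\end{equation}

If $c_g\notin C_0$ for some $g$, let $x'$ be generic of the type obtained
from $c$ by replacing $c_g$ with an element of $C_0$. Then the left side of
\eqref{eq:index} is negative. So $c\in C_0^G$, and \eqref{eq:index} says that
$\delta(\tau(x'))=\delta(x')$.

Now let $c''\in C_0^G$ agree with $c$ at almost all sites, and let $x'$ be
generic of type $c''$. Then $\delta(\tau(x'))=0$, so $\tau(x')$ is generic
with type in $C_0^G$. Hence $c''\in\sigma(C_0^G)$. Such $c''$ are dense in
$C_0^G$, and $\sigma(C_0^G)$ is compact. Thus $\sigma(C_0^G)=C_0^G$.
Consequently, every configuration of finite deficiency occurs as $x'$ above
for a suitable $c'$. This proves the first assertion.

Finally, let $c'\in C^G$ have finite weight. Since $\sigma$ is a cellular
automaton preserving $C_0^G$, the weight of $\sigma(c')$ is finite. The first
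assertion, applied to a generic configuration of type $\sigma(c')$, gives
$w(\sigma(c'))=w(c')$. By Proposition~\ref{prop:conservative}, $\sigma$ is
surjective.
\end{proof}

\begin{lemma}\label{lem:equidimensional}
Let $E$ be finite. Then $\tau_E$ maps each irreducible component $X$ of
$A^{EM}$ dominantly to an irreducible component $Y$ of $A^E$. The nonempty
fibres of $X\to Y$ have pure dimension $\dim X-\dim Y$.
\end{lemma}

\begin{proof}
Write $X=A_{c,EM}$, with $c_g\in C_0$ for $g\notin EM$. By
Proposition~\ref{prop:deficiency}, $c=\sigma(c')$ for some $c'$, and
$w(c')=w(c)<\infty$. Thus $X$ dominates $Y=A_{c',E}$.

Let $\Phi$ be an irreducible component of the fibre of $X\to Y$ over
$b\in Y(K)$. Choose $x$ with $x_g\in c_g(\Omega)$ for all $g$, such that
$x_{EM}$ has locus $\Phi$ over $K$ and $x_{G\setminus EM}$ is generic and
free from $x_{EM}$. Then $\delta(x)=w(c)+\dim X-\dim\Phi$. The image
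$y=\tau(x)$ satisfies $y_g\in c'_g(\Omega)$ for all $g$, and $\td(y_E)=0$.
Hence $\delta(y)\ge w(c')+\dim Y$. Since $\delta(y)=\delta(x)$, we get
$\dim\Phi\le\dim X-\dim Y$. The opposite inequality holds for every dominant
morphism of irreducible varieties. The assertion for nonclosed points follows
by semicontinuity of fibre dimension.
\end{proof}

Let $\nu:\tilde A\to A$ be the normalization, and use the same letter for its
powers. Since $K$ is algebraically closed, $\tilde A^F$ is the normalization
of $A^F$. By Lemma~\ref{lem:equidimensional}, the local rule maps each
component of $A^M$ dominantly to a component of $A$. It therefore lifts to a
morphism $\tilde A^M\to\tilde A$. We obtain an algebraic cellular automaton
$\tilde\tau$ with $\nu\tilde\tau=\tau\nu$.

\begin{lemma}\label{lem:normalization}
Every $\tilde\tau_E$ is universally open. Moreover, there is a finite set
$N\ni e$ such that $\tilde\tau_N(u)=\tilde\tau_N(u')$ implies $u_e=u'_e$ for
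all $u,u'\in\tilde A(\Omega)^{NM}$.
\end{lemma}

\begin{proof}
Since $\nu$ is finite, the conclusions of Lemma~\ref{lem:equidimensional}
also hold for $\tilde\tau_E$. By Chevalley's criterion \cite[14.4.4]{EGA}, a
dominant morphism $X\to Y$ of irreducible varieties is universally open if
$Y$ is normal and all nonempty fibres have dimension $\dim X-\dim Y$. This
proves the first assertion.

Take $N$ and $Z$ from Proposition~\ref{prop:decoding} with $s=0$. Let
$O\subseteq\tilde A^{NM}$ be the dense open set where $\nu(u)\notin Z$ and
$\nu(u_e)$ is a normal point of $A$. Both projections from
$R=\tilde A^{NM}\times_{\tilde A^N}\tilde A^{NM}$ are open, so
$R\cap(O\times O)$ is dense in $R$. On this set we have
$\nu(u_e)=\nu(u'_e)$, and hence $u_e=u'_e$. Since $\tilde A$ is separated,
this equality holds at all points of $R$.
\end{proof}

Let $U_E\subseteq\tilde A^E$ be the image of $\tilde\tau_E$, which is open.
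With $N$ as in Lemma~\ref{lem:normalization}, the formula
$\eta(\tilde\tau_N(u))=u_e$ defines a map $\eta$ from the points of $U_N$ to
those of $\tilde A$. Its graph is constructible.

\begin{theorem}\label{thm:base-change}
The map $\tau$ is injective on $A(\Omega)^G$.
\end{theorem}

\begin{proof}
Put $W=MN$. We claim that $a\in\tilde A(K)^G$ lies in the image of
$\tilde A(K)^G$ under $\tilde\tau$ provided that
\begin{equation}\label{eq:image}
(g^{-1}a)_W\in U_W\qquad\text{for all }g\in G.
\end{equation}
Indeed, put $u_g=\eta((g^{-1}a)_N)$. For a given $g$, choose a configuration
$u^*$ whose image agrees with $a$ on $gMN$. Then $u^*$ agrees with $u$ on
$gM$, so $\tilde\tau(u)_g=\tilde\tau(u^*)_g=a_g$.

Suppose now that $x,x'\in A(\Omega)^G$ are distinct and have the same image.
After a translation, $x_e\ne x'_e$. Lift $x$ and $x'$ to
$\tilde A(\Omega)^G$, and let $v$ and $v'$ be the images of the lifts under
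$\tilde\tau$. Then $\nu(v)=\nu(v')$. Partition $G$ into blocks, namely
$B_1=N$ and the singletons $B_2,B_3,\ldots$ outside $N$. Let $V_i$ be the
locus of $(v_{B_i},v'_{B_i})$ over $K$. A point of $\prod_iV_i(K)$ is a pair
$(a,a')$ of configurations with $\nu(a)=\nu(a')$.

For each $g$, require that $a$ and $a'$ satisfy \eqref{eq:image} at $g$. This
is an open condition on the blocks meeting $gW$. It is nonempty, because
$(v,v')$ satisfies it. Further, the constructible condition
$\nu\eta(a_N)\ne\nu\eta(a'_N)$ holds at the generic point $(v_N,v'_N)$ of
$V_1$. It thus holds on a nonempty open subset of $V_1$, and we require
$(a_N,a'_N)$ to lie in that subset. Each block occurs in only finitely many
of these conditions. By Lemma~\ref{lem:open}, they have a common solution
$(a,a')$ over $K$.

By the claim, $a=\tilde\tau(u)$ and $a'=\tilde\tau(u')$ with
$u,u'\in\tilde A(K)^G$. Then $\nu(u)$ and $\nu(u')$ differ at $e$ and have
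the same image under $\tau$. This contradicts injectivity on $A(K)^G$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:base-change} and (C), there is a finite set $N'\ni e$
such that $\tau_{N'}(u)=\tau_{N'}(u')$ implies $u_e=u'_e$. Since $\tau_{N'}$
is surjective, $\tau_{N'}(u)\mapsto u_e$ is the local rule of a cellular
automaton $\rho$ on $A(K)^G$ with $\rho\tau=\id$. The continuous map
$\tau\rho$ is the identity on the dense image of $\tau$, hence everywhere.
Thus $\tau$ is reversible.

Suppose that $A$ is normal and $K$ has characteristic zero. Then
$\tilde\tau=\tau$ and $U_N=A^N$, and $\eta$ is a local rule for $\tau^{-1}$.
Let $\Gamma\subseteq A^N\times A$ be its graph. The preimage of $\Gamma$
under the open surjection $\tau_N\times\id_A$ is the graph of $u\mapsto u_e$,
which is closed. So $\Gamma$ is closed, and we give it the reduced structure.
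The irreducible components $Y$ of $A^N$ are normal and pairwise disjoint. The
part $\Gamma_Y$ of $\Gamma$ over $Y$ is a union of images of components of
$A^{NM}$. By Lemma~\ref{lem:equidimensional}, every irreducible component of
$\Gamma_Y$ therefore dominates $Y$. Since $\Gamma_Y\to Y$ is bijective,
$\Gamma_Y$ is irreducible. In characteristic zero this bijection is
birational, and by Zariski's main theorem it is an isomorphism. Hence $\eta$
is a morphism.
\qed

\subsubsection*{Proof of Theorem~\ref{thm:surj}}

Let $\tau$ be injective. By Theorem~\ref{thm:main}, it is enough to prove
that its image is dense. Suppose that $b\in A(K)^E$ is not in the image of
$\tau_E$.

Case 1: $G$ is sofic. We reduce to finite fields, as in the classical proof
of the Ax--Grothendieck theorem and in \cite{PhungKaplansky}. We do not know
that the reduced automaton is injective, and
Proposition~\ref{prop:decoding} serves as a substitute. Apply that
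proposition with $s=d|E|$ to obtain $N$ and $Z$. Then
$\dim Z\le d|NM|-s-1$. The fibre $\tau_E^{-1}(b)$ is empty, and so is the
scheme of pairs $u,u'\notin Z$ with $\tau_N(u)=\tau_N(u')$ and $u_e\ne u'_e$.

The variety $A$, the local rule, $b$ and $Z$ have models over a finitely
generated subring $R$ of $K$. After inverting a nonzero element of $R$, the
models of the two empty schemes are empty, and the models of $A$ and $Z$ have
fibres of constant dimension \cite[\S\S8--9]{EGA}. Reduce modulo a maximal
ideal of $R$, and denote reductions by bars. The residue field is finite. Let
$\mathbb F_{q_0}$ be a finite extension of it over which all geometric
components of $\bar A$ are defined, and let $q$ tend to infinity through
powers of $q_0$. By the Lang--Weil estimates \cite{LangWeil}, the set
$B=\bar A(\mathbb F_q)$ satisfies $|B|\asymp q^d$, and
$|\bar Z(\mathbb F_q)|=O(q^{d|NM|-s-1})$.

The reduced local rule defines an automaton $\theta$ on $B^G$, and $\bar b$
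is not in the image of $\theta_E$. There is a map $\eta:B^N\to B$ with
$\eta(\theta_N(u))=u_e$ for all $u\in B^{NM}$ outside $\bar Z$. Its error
probability is $\varepsilon=O(q^{-s-1})$. Proposition~\ref{prop:entropy} now
gives
\[
q^{-s}\asymp|B|^{-|E|}\le|E|\,(h(\varepsilon)+\varepsilon\log|B|)
=O(q^{-s-1}\log q),
\]
which is false for large $q$.

Case 2: $G$ is surjunctive and $K=\overline{\mathbb F}_p$. The variety $A$,
the local rule and $b$ are defined over some $\mathbb F_q$. The restriction
of $\tau$ to $A(\mathbb F_q)^G$ is an injective automaton with finite
alphabet. It is therefore surjective, contrary to the choice of $b$.

Case 3: $G$ is surjunctive and $K$ has infinite transcendence degree. Let $k$
be a finitely generated subfield of $K$ over which $A$ and the local rule are
defined. Any two configurations over $\Omega$ generate a countable extension
of $k$, and this extension embeds in $K$ over $k$. So $\tau$ is injective on
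$A(\Omega)^G$. Since $\Omega$ is uncountable, Theorem~\ref{thm:Gromov} shows
that the fibre $\tau_E^{-1}(b)$ has an $\Omega$-point. It then has a
$K$-point, again a contradiction.
\qed

\subsection*{Use of AI tools}
This article, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{Ax}
J.~Ax, Injective endomorphisms of varieties and schemes,
\emph{Pacific J. Math.} \textbf{31} (1969), 1--7.

\bibitem{CCbook}
T.~Ceccherini-Silberstein and M.~Coornaert,
\emph{Cellular Automata and Groups}, Springer, 2010.

\bibitem{CC}
T.~Ceccherini-Silberstein and M.~Coornaert, On algebraic cellular automata,
\emph{J. Lond. Math. Soc.} (2) \textbf{84} (2011), 541--558.

\bibitem{CCP}
T.~Ceccherini-Silberstein, M.~Coornaert and X.~K.~Phung, On injective
endomorphisms of symbolic schemes, \emph{Comm. Algebra} \textbf{47} (2019),
4824--4852.

\bibitem{Shearer}
F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer, Some intersection
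theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A}
\textbf{43} (1986), 23--37.

\bibitem{CoverThomas}
T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed.,
Wiley, 2006.

\bibitem{Gromov}
M.~Gromov, Endomorphisms of symbolic algebraic varieties,
\emph{J. Eur. Math. Soc.} \textbf{1} (1999), 109--197.

\bibitem{EGA}
A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme
partie, \emph{Publ. Math. IH\'ES} \textbf{28} (1966).

\bibitem{HattoriTakesue}
T.~Hattori and S.~Takesue, Additive conserved quantities in discrete-time
lattice dynamical systems, \emph{Physica D} \textbf{49} (1991), 295--322.

\bibitem{KariTaati}
J.~Kari and S.~Taati, Statistical mechanics of surjective cellular automata,
\emph{J. Stat. Phys.} \textbf{160} (2015), 1198--1243.

\bibitem{LangWeil}
S.~Lang and A.~Weil, Number of points of varieties in finite fields,
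\emph{Amer. J. Math.} \textbf{76} (1954), 819--827.

\bibitem{Lundstrom}
P.~Lundstr\"om, An infinite completely normal basis theorem, arXiv preprint,
October 2026.

\bibitem{Marker}
D.~Marker, \emph{Model Theory: An Introduction}, Springer, 2002.

\bibitem{OpenAI}
OpenAI, A counterexample to Kaplansky's direct-finiteness conjecture in
characteristic two, preprint, September 2026, github.com/openai/math.

\bibitem{PhungSofic}
X.~K.~Phung, On sofic groups, Kaplansky's conjectures, and endomorphisms of
pro-algebraic groups, \emph{J. Algebra} \textbf{562} (2020), 537--586.

\bibitem{PhungKaplansky}
X.~K.~Phung, A geometric generalization of Kaplansky's direct finiteness
conjecture, arXiv:2111.07930.

\bibitem{PhungLEF}
X.~K.~Phung, LEF-groups and endomorphisms of symbolic varieties,
arXiv:2112.00603.

\bibitem{Waterhouse}
W.~C.~Waterhouse, An empty inverse limit, \emph{Proc. Amer. Math. Soc.}
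\textbf{36} (1972), 618.

\bibitem{Weiss}
B.~Weiss, Sofic groups and dynamical systems, \emph{Sankhy\=a Ser. A}
\textbf{62} (2000), 350--359.

\bibitem{Yang}
J.~Yang, A reversibility characterization of locally finite groups by
cellular automata, arXiv:2606.29958.

\end{thebibliography}

\end{document}
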